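\documentclass[aps,prd,onecolumn,amsmath,amssymb,nofootinbib,eqsecnum]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{bm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vb}[1]{\mathbf{#1}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\good}{\bar{\bm{\partial}}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}
\title{Nonlinear memory of sound and its infrared triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linear sound has an infrared triangle, but its memory effect needs a source that never switches off, and the monopole part of that memory matches no symmetry. We show that the nonlinear Euler equations have an infrared triangle free of both restrictions. A finite pulse in a barotropic and irrotational fluid displaces distant particles radially, by an amount of order $1/r^2$ fixed by the energy radiated in their direction, the total energy, and the excess mass. This acoustic counterpart of the Christodoulou memory holds to all orders in the amplitude and depends on the equation of state only through the speed of sound. We prove it with error bounds, along with the waveform through which the displacement is reached. The proof covers all small smooth pulses for exponentially long times, and for all times in a Chaplygin gas. In the Kalb--Ramond description, the memory is an asymptotic relabeling of the fluid, monopole included. It is also the zero-frequency limit of a soft theorem whose hard particles are the sound waves themselves. Finally, we prove the corresponding law for mass transport in a Gross--Pitaevskii superfluid, with the full dispersion relation.
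\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Few things seem as short-lived as a sound. A bell is struck, the air trembles for a while, and soon the room is as quiet as before. Quiet, however, is not the same as unchanged. The air may come back to rest without its particles coming back to where they started.

Lasting traces of this kind are called memory effects, and they were first noticed in gravity \cite{ZP,BT}. Christodoulou \cite{Chr91} later found that gravitational waves generate a memory of their own, determined by the energy they carry in each direction \cite{WW,Thorne}. Today memory is regarded as one corner of an ``infrared triangle,'' whose other corners are asymptotic symmetries and soft theorems \cite{SZ,Strominger}.

De Aguiar Alves and Landulfo \cite{AL} brought this triangle to acoustics. For the linearized Euler equations, they found a displacement of order $1/r$ and related it to the large gauge transformations of a dual two-form field \cite{CFHS,FH}. They also pointed out the limits of their construction. The memory needs an image source that stays on, such as a sphere that keeps expanding. The soft theorem refers to these image sources rather than to excitations of the fluid. The monopole memory is not a gauge transformation.

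Jensen, P\'erez, and Prohazka \cite{JPP} then included the cubic phonon interaction at tree level. Using the soft phonon factor of Refs.~\cite{GHS,CDHP}, corrected for dispersion, they showed that scattering in a superfluid shifts the \emph{second} time integral of the far-field velocity. The first time integral, which is the displacement, vanishes at the order $1/r$ they consider. They left open whether a symmetry accompanies their effect.

In this paper, we ask where the fluid particles end up after a finite pulse has passed, keeping all nonlinearities. Let the background have density $\rho_0$ and speed of sound $c$. Let the pulse have excess mass $\delta M$ and energy $E$, of which $\E(\n)\,\dd\Omega$ is radiated into the solid angle $\dd\Omega$ around $\n$. We show that a particle at $\x=r\n$ is left displaced by
\begin{equation}\label{eq:main}
\Delta\bm{\xi}=\frac{\n}{4\pi\rho_0r^2}\left[\delta M+\frac{4\pi\E(\n)-E}{c^2}\right]+O\!\left(\frac{\log^2r}{r^3}\right).
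\end{equation}
Particles in the loud directions move outward, and those in the quiet directions move inward. No expansion in the amplitude is involved, and the nonlinearity parameter of the fluid does not appear. That parameter controls only a transient tail, which we also compute. We then show that Eq.~\eqref{eq:main} is one corner of an infrared triangle that needs no image sources and makes no exception for the monopole.

Our approach rests on one observation. When the energy flux divided by $c^2$ is subtracted from the mass current, what remains is a gradient up to cubic terms. The time-integrated mass current is therefore the sum of the radiated energy flux, the gradient of a solution of the wave equation, and a small remainder. Each piece can be estimated from the usual falloff conditions on radiation, which are known to hold for small pulses.

Several ingredients have a long history. The mechanism behind Eq.~\eqref{eq:main} is the Stokes drift \cite{Stokes} together with its return flow. Their relation to the pseudomomentum of a wave is standard in the theory of waves and mean flows \cite{Bretherton,AM,Buhler,Stone}, and net displacements have been computed in this way for water waves \cite{vdBT}. Sheikh-Jabbari, Taghiloo, and Vahidinia \cite{STV} interpreted drifts in shallow water as memory effects and identified the gauge symmetry of that system with particle relabelings. Datta and Fischer \cite{DF} found a nonlinear density memory for one-dimensional waves, and Ageev and Bykov \cite{AB} discussed acoustic memory for the linearization of a nonlinear Schr\"odinger equation. The mass that travels along with a wave packet \cite{EKN} is a different quantity from ours, and it does depend on the nonlinearity parameter. To our knowledge, the law \eqref{eq:main} for nonlinear three-dimensional flows, its waveform, and its place in an infrared triangle have not been obtained before.

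Section~\ref{sec:sound} sets up the equations and shows that energy is asymptotically conserved at every angle. Section~\ref{sec:memory} derives the memory, in the form of Theorem~\ref{th:memory}. Sections~\ref{sec:symmetries} and \ref{sec:soft} supply the other two corners of the triangle. Section~\ref{sec:superfluid} extends the memory law to a superfluid, and Sec.~\ref{sec:discussion} discusses the results and their limits. Appendix~\ref{app:wave} collects the estimates for the wave equation that we use.

Except in Sec.~\ref{sec:superfluid}, we choose units in which $\rho_0=c=1$ and the pulse initially lies in the unit ball. We write $u=t-r$, $\Box=-\partial_t^2+\nabla^2$, $\br{t}=1+|t|$, and $\ell(t)=\log(2+t)$. The symbol $\partial$ stands for any spacetime derivative, and $\Box^{-1}$ is the retarded inverse with zero data at $t=0$. The unit sphere has volume form $\epsilon$ and covariant derivative $\mathcal{D}_A$. The notations $X\lesssim Y$ and $X=O(Y)$ both mean that $|X|$ is at most a constant times $Y$.

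\section{Nonlinear Sound}\label{sec:sound}

\subsection{Equations of motion}

Consider an ideal fluid filling $\mathbb{R}^3$, with a smooth equation of state $P(\rho)$ and velocity $\vb{v}=\nabla\phi$. We assume that the density stays in a fixed compact interval of positive values on which $P'>0$. The Euler equations are
\begin{equation}\label{eq:euler}
\partial_t\rho+\nabla\cdot(\rho\vb{v})=0,\qquad \phi_t+\tfrac12|\nabla\phi|^2+h(\rho)=0,
\end{equation}
where $h(\rho)=\int_1^\rho P'(s)\,\dd s/s$ is the enthalpy. At $t=0$, both $\phi$ and $\delta\rho=\rho-1$ are smooth and vanish for $r\geq1$. They then vanish for $r\geq t+1$. No source acts after $t=0$.

The energy density and flux are
\begin{equation}
e=\tfrac12\rho|\vb{v}|^2+U(\rho),\qquad \vb{S}=-\rho\,\phi_t\nabla\phi,\qquad U(\rho)=\int_1^\rho h(s)\,\dd s,
\end{equation}
and they obey $\partial_te+\nabla\cdot\vb{S}=0$. The conserved totals are $E=\int e\,\dd^3x$ and $\delta M=\int\delta\rho\,\dd^3x$. The nonlinearity parameter is
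\begin{equation}
\beta=1+\left.\frac{\dd\log c}{\dd\log\rho}\right|_{\rho_0},
\end{equation}
where $c^2=P'(\rho)$. A polytropic gas has $\beta=(\gamma+1)/2$, and a Chaplygin gas has $\beta=0$.

Inverting $h(\rho)$ gives $\delta\rho=h+(\tfrac32-\beta)h^2+O(h^3)$. With Eq.~\eqref{eq:euler}, this yields
\begin{subequations}
\begin{align}
\delta\rho&=-\phi_t-\tfrac12|\nabla\phi|^2+(\tfrac32-\beta)\phi_t^2+O(|\partial\phi|^3),\\
e&=\tfrac12\phi_t^2+\tfrac12|\nabla\phi|^2+O(|\partial\phi|^3).
\end{align}
\end{subequations}
We now subtract the energy current from the mass current, and define $\N$ and $\vb{K}$ by
\begin{subequations}\label{eq:current}
\begin{align}
\sigma&\equiv\delta\rho-e=-\phi_t-\beta\phi_t^2+\N,\\
\vb{j}&\equiv\rho\vb{v}-\vb{S}=\nabla\phi+\vb{K}.
\end{align}
\end{subequations}
These are smooth functions of $\partial\phi$. The expansions above, together with $\vb{j}=\rho(1+\phi_t)\nabla\phi$, show that
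\begin{equation}\label{eq:NK}
\N=\phi_t^2-|\nabla\phi|^2+O(|\partial\phi|^3),\qquad \vb{K}=O(|\partial\phi|^3).
\end{equation}
Nothing has been discarded, so $\partial_t\sigma+\nabla\cdot\vb{j}=0$ holds exactly.

\subsection{Falloff conditions}

Let $Z$ denote any of the translations, the rotations, the sonic boosts $t\partial_i+x_i\partial_t$, and the dilation $t\partial_t+r\partial_r$. Let $Z^\alpha$ be a product of $|\alpha|$ of them. We consider smooth flows for which
\begin{equation}\label{eq:falloff}
|Z^\alpha\phi|\leq\frac{A}{\br{t}}\qquad\text{for }|\alpha|\leq N\text{ and }0\leq t\leq T,
\end{equation}
with $N\geq3$ and $T\leq\infty$. This is the familiar $1/r$ falloff of radiation, stated uniformly in spacetime. The amplitude $A$ need not be small. Our implicit constants depend on $N$, on the equation of state in the given range of densities, and on an upper bound for $A$. They do not depend on $T$.

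For small pulses, Eq.~\eqref{eq:falloff} is a theorem \cite{JK,Klainerman,Chr86,Hormander,Sogge}, whose proof we recall in App.~\ref{app:wave}. Given $N$, suppose the initial data have size $\varepsilon\ll1$ in a sufficiently high $C^m$ norm. Then the flow is smooth and obeys Eq.~\eqref{eq:falloff} with
\begin{equation}\label{eq:lifespan}
A\lesssim\varepsilon,\qquad T=\begin{cases}e^{\kappa/\varepsilon}&\text{for any }\beta,\\ \infty&\text{for }\beta=0,\end{cases}
\end{equation}
where $\kappa>0$ is a constant. For $\beta\neq0$ one cannot take $T=\infty$ in general, because shocks form \cite{CM}.

Define $\good=\nabla+\n\,\partial_t$, which is tangent to the outgoing sound cones. Any function $f$ obeys \cite{Hormander,Sogge}
\begin{equation}\label{eq:gain}
\br{u}^j|\partial^jf|\lesssim\sum_{|\alpha|\leq j}|Z^\alpha f|,\qquad \br{t}\,|\good f|\lesssim\sum_{|\alpha|=1}|Z^\alpha f|.
\end{equation}
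For $|\alpha|\leq N-1$, it follows that
\begin{equation}\label{eq:decay}
|\partial Z^\alpha\phi|\lesssim\frac{A}{\br{t}\br{u}},\qquad |\good Z^\alpha\phi|\lesssim\frac{A}{\br{t}^2}.
\end{equation}
The quadratic part of $\N$ is a null form. This means that each of its terms contains a factor $\good\phi$, and the fields $Z$ preserve this structure. Hence, again for $|\alpha|\leq N-1$,
\begin{equation}\label{eq:NKdecay}
|Z^\alpha\N|\lesssim\frac{A^2}{\br{t}^3\br{u}},\qquad |Z^\alpha\vb{K}|\lesssim\frac{A^3}{\br{t}^3\br{u}^3}.
\end{equation}
Substituting $\nabla\phi=\good\phi-\n\phi_t$ into $e$ and $\vb{S}$ also gives $e-S_r=\tfrac12|\good\phi|^2+O(|\partial\phi|^3)$, and
\begin{equation}\label{eq:eS}
|e-\phi_t^2|+|\vb{S}-e\n|\lesssim\frac{A^2}{\br{t}^3\br{u}},\qquad |e-S_r|\lesssim\frac{A^2}{\br{t}^4}+\frac{A^3}{\br{t}^3\br{u}^3}.
\end{equation}

\subsection{Energy per solid angle}

When $\beta\neq0$, the profile of the pulse keeps steepening and does not settle to a radiation field. Its energy per solid angle is better behaved. In spherical coordinates, energy conservation reads
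\begin{equation}\label{eq:angle}
\partial_t(r^2e)+\partial_r(r^2S_r)=\mathcal{D}^A(\rho\,\phi_t\mathcal{D}_A\phi)=O\!\left(\frac{A^2}{\br{t}^2\br{u}}\right).
\end{equation}
Let
\begin{equation}
F(t,r,\n)=\int_r^\infty e(t,r'\n)\,r'^2\,\dd r'
\end{equation}
be the energy per solid angle outside the radius $r$. Then
\begin{equation}\label{eq:dF}
\partial_rF=-r^2e,\qquad \partial_tF=r^2S_r+O\!\left(\frac{A^2\ell(t)}{\br{t}^2}\right).
\end{equation}
At $r=0$ only the error term remains, and it is integrable in time. We may thus define
\begin{equation}
\E(\n)=F(T,0,\n),
\end{equation}
understood as a limit if $T=\infty$. It satisfies $0\leq\E\lesssim A^2$ and $\oint\E\,\dd\Omega=E$. It is of class $C^{N-2}$, since the bound in Eq.~\eqref{eq:angle} survives $N-2$ angular derivatives. Moreover,
\begin{subequations}
\begin{align}
F(t,0,\n)&=\E(\n)+O\!\left(\frac{A^2\ell(t)}{\br{t}}\right),\label{eq:F0}\\
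F(t,r,\n)&=\E(\n)+O\!\left(\frac{A^2\ell(t)}{t}+\frac{A^2r^2}{t^2u}\right)\qquad\text{for }u\geq1.\label{eq:Fr}
\end{align}
\end{subequations}
The second line follows from the first and from $e\lesssim A^2\br{t}^{-2}\br{u}^{-2}$.

\section{Acoustic Memory}\label{sec:memory}

The particle that starts at $\x$ moves to $\x+\bm{\xi}(t,\x)$, where
\begin{equation}
\partial_t\bm{\xi}=\vb{v}(t,\x+\bm{\xi}),\qquad\bm{\xi}(0,\x)=0.
\end{equation}
We will compute $\bm{\xi}$ far from the origin and behind the pulse. More precisely, we take
\begin{equation}\label{eq:region}
r\geq r_0,\qquad u\geq4,\qquad t\leq T/2,
\end{equation}
where $r_0\geq2$ is a large constant. We need the following time integrals at a fixed point:
\begin{equation}
\psi=\int_0^t\phi\,\dd s,\qquad \vb{I}=\int_0^t\vb{S}\,\dd s,\qquad \vb{m}=\int_0^t\rho\vb{v}\,\dd s.
\end{equation}
By Eqs.~\eqref{eq:current} and \eqref{eq:NKdecay}, the transported mass is
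\begin{equation}\label{eq:m}
\vb{m}=\nabla\psi+\vb{I}+\int_0^t\vb{K}\,\dd s=\nabla\psi+\vb{I}+O(A^3/r^3).
\end{equation}
We first show that $\bm{\xi}$ splits in the same way, and then evaluate the two pieces.

\subsection{The drift}

The particle is at rest until $s=r-1$. While $|\bm{\xi}|\leq1$, the bounds \eqref{eq:decay} at $\x+\bm{\xi}$ are comparable to those at $\x$, so
\begin{equation}\label{eq:xirough}
|\bm{\xi}|\lesssim A\int_{r-1}^\infty\frac{\dd s}{\br{s}\br{s-r}}\lesssim\frac{A\,\ell(r)}{r}.
\end{equation}
For large $r_0$ this is less than $1/2$. By continuity, the bound then holds up to time $T$.

Expanding around $\x$ and using $\nabla=\good-\n\,\partial_s$, we find
\begin{equation}
\partial_s\bm{\xi}=\vb{v}-(\bm{\xi}\cdot\n)\,\partial_s\vb{v}+O\big(|\bm{\xi}||\good\vb{v}|+|\bm{\xi}|^2|\partial^2\vb{v}|\big).
\end{equation}
Here the last factor is a supremum over the unit ball around $\x$. We integrate the second term by parts in $s$, which produces $(\partial_s\bm{\xi}\cdot\n)\vb{v}$. Since $\partial_s\bm{\xi}\cdot\n=-\phi_t+O(|\good\phi|+|\bm{\xi}||\partial\vb{v}|)$ and $-\phi_t\vb{v}=\vb{S}+O(|\partial\phi|^3)$, we get
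\begin{multline}
\bm{\xi}=\nabla\psi+\vb{I}-(\bm{\xi}\cdot\n)\vb{v}\\
+\int_{r-1}^tO\big(|\bm{\xi}||\good\vb{v}|+|\bm{\xi}|^2|\partial^2\vb{v}|+|\vb{v}||\good\phi|+|\bm{\xi}||\vb{v}||\partial\vb{v}|+|\partial\phi|^3\big)\,\dd s.
\end{multline}
By Eqs.~\eqref{eq:gain}, \eqref{eq:decay}, and \eqref{eq:xirough}, each term in the integrand is $O(A^2\ell(r)^2r^{-2}\br{s}^{-1}\br{s-r}^{-3})$ or $O(A^2\ell(r)r^{-1}\br{s}^{-2}\br{s-r}^{-1})$. The integral is thus $O(A^2\ell(r)^2/r^3)$. The boundary term is $O(A^2\ell(r)/rtu)$, and $2/rtu\leq1/r^3+1/tu^2$. Therefore,
\begin{equation}\label{eq:split}
\bm{\xi}=\nabla\psi+\vb{I}+O\!\left(\frac{A^2\ell(r)^2}{r^3}+\frac{A^2\ell(t)}{tu^2}\right).
\end{equation}

The term $\vb{I}$ is the Stokes drift. Its tangential part is $O(A^2\ell(r)/r^3)$ by Eq.~\eqref{eq:eS}. For the radial part, integrate Eq.~\eqref{eq:dF} in time from $s=r-1$, where $F$ vanishes. This gives $r^2I_r=F(t,r,\n)+O(A^2\ell(r)/r)$. With Eq.~\eqref{eq:Fr},
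\begin{equation}\label{eq:I}
\vb{I}=\frac{\E(\n)\,\n}{r^2}+O\!\left(\frac{A^2\ell(r)}{r^3}+\frac{A^2}{t^2u}\right).
\end{equation}

\subsection{The return flow}

Integrating $\partial_t\sigma+\nabla\cdot\vb{j}=0$ in time gives the exact equation
\begin{equation}\label{eq:psi}
\Box\psi=\sigma_0+\beta\phi_t^2-\N-\nabla\cdot\int_0^t\vb{K}\,\dd s,
\end{equation}
where $\sigma_0=\sigma|_{t=0}$. The initial data of $\psi$ lie in the unit ball, so by Huygens' principle they do not contribute for $u>1$. We handle the four sources with the following estimate, which is proved in App.~\ref{app:wave}. Let $G$ be supported in $r\leq t+1$, and let $p$ be $2$ or $3$. Then
\begin{equation}\label{eq:retarded}
\sum_{|\alpha|\leq j}|Z^\alpha G|\leq\frac{1}{\br{t}^p\br{u}}\quad\Longrightarrow\quad|\partial^j\Box^{-1}G|\lesssim\frac{\ell(t)^2}{t\,u^{p+j-2}}\quad\text{for }u\geq2.
\end{equation}

The source $\sigma_0$ is static and lies in the unit ball. For $u>1$ it gives a Coulomb field,
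\begin{equation}\label{eq:coulomb}
\nabla\Box^{-1}\sigma_0=\nabla\nabla^{-2}\sigma_0=\nabla\nabla^{-2}\delta\rho|_{t=0}-\frac{E\,\n}{4\pi r^2}+O\!\left(\frac{A^2}{r^3}\right).
\end{equation}
The term proportional to $E$ is the return flow.

The source $\N$ is covered by Eq.~\eqref{eq:retarded} with $p=3$ and $j=1$. It contributes $O(A^2\ell(t)^2/tu^2)$ to $\nabla\psi$.

For the last source, fix $t$ and take a smooth cutoff $\chi(s/t)$ that equals one for $s\leq t$ and zero for $s\geq2t$. By causality we may replace $\vb{K}$ with $\chi\vb{K}$, which still obeys Eq.~\eqref{eq:NKdecay}. Put $\vb{Y}=\Box^{-1}(\chi\vb{K})$ and $\vb{K}_\infty=\int_0^\infty\chi\vb{K}\,\dd s$. A retarded potential integrated over all times is a Coulomb potential, so the contribution to $\nabla\psi$ is
\begin{equation}
-\int_0^t\nabla(\nabla\cdot\vb{Y})\,\dd s=-\nabla\nabla^{-2}\nabla\cdot\vb{K}_\infty+\int_t^\infty\nabla(\nabla\cdot\vb{Y})\,\dd s.
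\end{equation}
The last integral is $O(A^3\ell(t)^2/tu^2)$, by Eq.~\eqref{eq:retarded} with $p=3$ and $j=2$. For the first term, note that $|\vb{K}_\infty|+|\nabla\vb{K}_\infty|\lesssim A^3\br{r}^{-3}$. The kernel of $\nabla\nabla\nabla^{-2}$ is a delta function plus an $O(|\x-\vb{y}|^{-3})$ term with zero mean on spheres. We use the bound on the gradient for $|\x-\vb{y}|<1$ and the bound on $\vb{K}_\infty$ elsewhere. The result is $O(A^3\ell(r)/r^3)$.

\subsection{The tail}

It remains to evaluate
\begin{equation}
w=\Box^{-1}\phi_t^2=-\frac{1}{4\pi}\int\frac{\phi_t^2(s,\vb{y})}{|\x-\vb{y}|}\,\dd^3y,\qquad s=t-|\x-\vb{y}|.
\end{equation}
For now we allow any $r\geq0$ and $u\geq2$. Write $\vb{y}=r'\n'$, $u'=s-r'$, and $\Lambda=t-\x\cdot\n'\geq u$. We will use
\begin{equation}\label{eq:sphere}
\oint\frac{\dd\Omega'}{\Lambda}=\frac{2\pi}{r}\log\frac{t+r}{u}\lesssim\frac{\ell(t)}{t},\qquad\oint\frac{\dd\Omega'}{\Lambda^2}=\frac{4\pi}{t^2-r^2}\lesssim\frac{1}{tu}.
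\end{equation}

Where $u'>u/2$, we have $\phi_t^2\lesssim A^2u^{-1}\br{s}^{-2}\br{u'}^{-1}$. By Eq.~\eqref{eq:retarded} with $p=2$ and $j=0$, this region contributes $O(A^2\ell(t)^2/tu)$. Where $-1\leq u'\leq u/2$, we follow Wiseman and Will \cite{WW} and trade $r'$ for $u'$ at fixed $\n'$:
\begin{equation}\label{eq:change}
r'=\frac{(u-u')(t+r-u')}{2(\Lambda-u')},\qquad\frac{\dd r'}{|\x-\vb{y}|}=-\frac{\dd u'}{\Lambda-u'}.
\end{equation}
The integrand becomes $r'^2\phi_t^2/(\Lambda-u')$. Since $r'^2\phi_t^2\lesssim A^2\br{u'}^{-2}$, replacing the denominator with $\Lambda$ costs $O(A^2\ell(t)\oint\Lambda^{-2}\dd\Omega')$. Hence,
\begin{equation}\label{eq:w1}
w=-\frac{1}{4\pi}\oint\frac{\dd\Omega'}{\Lambda}\int_{-1}^{u/2}r'^2\phi_t^2\,\dd u'+O\!\left(\frac{A^2\ell(t)^2}{tu}\right).
\end{equation}

The inner integral measures the energy that crosses the past sound cone of $(t,\x)$. To see this, note first that the triangle inequality gives $s+r'\geq u$, so $s\geq u/4$ on this curve. Next, each of the three factors that depend on $u'$ in the formula for $r'$ is at least $u/2$. Thus $|\dd r'/\dd u'|\leq6r'/u$, and so $|\dd s/\dd u'|\lesssim s/u$. Equations~\eqref{eq:eS} and \eqref{eq:dF} now give, along the curve,
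\begin{align}
\frac{\dd F}{\dd u'}&=r'^2e+\left[r'^2(S_r-e)+O\!\left(\frac{A^2\ell(s)}{s^2}\right)\right]\frac{\dd s}{\dd u'}\nonumber\\
&=r'^2\phi_t^2+O\!\left(\frac{A^2}{u\br{u'}}+\frac{A^2\ell(t)}{u^2}\right).
\end{align}
At $u'=-1$ we have $F=0$. At $u'=u/2$ we have $F=\E(\n')+O(A^2\ell(t)/u)$, by Eq.~\eqref{eq:Fr}. The inner integral in Eq.~\eqref{eq:w1} is therefore $\E(\n')+O(A^2\ell(t)/u)$. With Eq.~\eqref{eq:sphere},
\begin{equation}\label{eq:w}
w=w_*+O\!\left(\frac{A^2\ell(t)^2}{tu}\right),\qquad w_*=-\frac{1}{4\pi}\oint\frac{\E(\n')\,\dd\Omega'}{t-\x\cdot\n'}.
\end{equation}

We need the gradient of this relation. Put $f=w-w_*$ and $j=N-1$. Equation~\eqref{eq:retarded} with $p=2$ bounds the $j$th derivatives of $w$ by $A^2\ell(t)^2/tu^j$. Equation~\eqref{eq:sphere} gives the same bound for $w_*$. On a ball of radius $b$ around $\x$, Taylor's theorem gives
\begin{equation}
|\nabla f(\x)|\lesssim b^{-1}\sup|f|+b^{j-1}\sup|\partial^jf|.
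\end{equation}
For $u\geq4$ we choose $b=u^{1-1/j}/4$, so that $u$ changes by at most a quarter of its value across the ball. We conclude that
\begin{equation}\label{eq:gradw}
\nabla w=\nabla w_*+O\!\left(\frac{A^2\ell(t)^2}{t\,u^{2-1/j}}\right).
\end{equation}

\subsection{The memory effect}

Collecting Eqs.~\eqref{eq:m}, \eqref{eq:split}, \eqref{eq:I}, \eqref{eq:coulomb}, and \eqref{eq:gradw}, along with the bounds on the sources $\N$ and $\vb{K}$, we have proved the following.

\begin{theorem}\label{th:memory}
Let a solution of Eq.~\eqref{eq:euler}, with data in the unit ball, obey Eq.~\eqref{eq:falloff}. Put $\nu=1/(N-1)$. In the region \eqref{eq:region},
\begin{multline}\label{eq:waveform}
\bm{\xi}(t,\x)=\nabla\nabla^{-2}\delta\rho|_{t=0}+\left[\E(\n)-\frac{E}{4\pi}\right]\frac{\n}{r^2}-\frac{\beta}{4\pi}\oint\frac{\E(\n')\,\n'}{(t-\x\cdot\n')^2}\,\dd\Omega'\\
+O\!\left(\frac{A^2\ell(r)^2}{r^3}+\frac{A^2\ell(t)^2}{t\,u^{2-\nu}}\right).
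\end{multline}
The transported mass $\vb{m}$ has the same expansion. In particular, this holds for every equation of state and all small pulses, with $A$ and $T$ given by Eq.~\eqref{eq:lifespan}.
\end{theorem}

The first term is $\delta M\,\n/4\pi r^2+O(A/r^3)$. Once $t\geq r^{3/2}$, the third term and the last error are $O(A^2/r^3)$. From then until $t=T/2$, the displacement is frozen at
\begin{equation}\label{eq:memory}
\Delta\bm{\xi}=\frac{\M(\n)\,\n}{r^2}+O\!\left(\frac{A+A^2\ell(r)^2}{r^3}\right),\qquad\M(\n)=\frac{\delta M}{4\pi}+\E(\n)-\frac{E}{4\pi}.
\end{equation}
Restoring units gives Eq.~\eqref{eq:main}. If $T=\infty$, then $\vb{v}$ is integrable in time along each distant trajectory, and Eq.~\eqref{eq:memory} describes the limit $t\to\infty$.

In the terminology of Ref.~\cite{BG}, the term with $\delta M$ is ordinary memory. It is due to the spreading of the excess mass. The rest is null memory, sourced by the radiation itself.

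The third term in Eq.~\eqref{eq:waveform} describes the approach to this value. For $u\ll r$ the integral concentrates at $\n'=\n$. If also $u^{1-\nu}\gg\ell(t)^2$, so that the error is smaller, the leading behavior is
\begin{equation}\label{eq:tail}
\bm{\xi}\simeq-\frac{\beta\,\E(\n)}{2ru}\,\n.
\end{equation}
Thus a finite pulse leaves no memory of order $1/r$, only a tail that decays as $1/u$. In an ordinary gas, a particle in a loud direction first finds itself displaced inward. It then creeps outward to its final position over a time of order $r$.

Let us check that the effect is not zero. Take $\rho=1$ and $\phi=\varepsilon b(r)\cos\theta$ at $t=0$, with $b$ a bump function supported in $0<r<1$. Linear theory then predicts no permanent displacement at all. By App.~\ref{app:wave}, $\phi$ differs from a free dipole wave by $O(\varepsilon^2\ell(t)/\br{t})$, and so do its $Z$ derivatives. Comparing the two energy distributions at $t=1/\varepsilon$ with Eq.~\eqref{eq:F0} gives $\E=(3E/4\pi)\cos^2\theta+O(\varepsilon^3|\log\varepsilon|)$, where $E$ is of order $\varepsilon^2$. At leading order, and with units restored,
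\begin{equation}\label{eq:dipole}
\Delta\bm{\xi}\simeq\frac{E\,(3\cos^2\theta-1)}{4\pi\rho_0c^2r^2}\,\n.
\end{equation}
A sphere of marked particles is left prolate.

\section{Asymptotic Symmetries}\label{sec:symmetries}

\subsection{Gauge potential}

Let $\vb{J}=\rho\vb{v}$, and let $\vol$ be the spatial volume form. The three-form
\begin{equation}
\mathcal{H}=\rho\,\vol-\dd t\wedge\iota_{\vb{J}}\vol
\end{equation}
is closed by mass conservation, with no linearization \cite{AL}. Write $\mathcal{H}=\dd\mathcal{B}$. Varying the action
\begin{equation}\label{eq:action}
\int\left[\frac{|\vb{J}|^2}{2\rho}-U(\rho)\right]\dd t\,\dd^3x
\end{equation}
with respect to $\mathcal{B}$ gives $\nabla\times\vb{v}=0$ and $\partial_t\vb{v}+\nabla(\tfrac12|\vb{v}|^2+h)=0$. This is the known nonlinear Kalb--Ramond description of potential flow \cite{LR,HNP}. The action is invariant under the addition of any closed two-form to $\mathcal{B}$.

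In temporal gauge, the potential is
\begin{equation}
\mathcal{B}=\mathcal{B}_0-\iota_{\vb{m}}\vol,\qquad\dd\mathcal{B}_0=\rho|_{t=0}\,\vol,
\end{equation}
with $\mathcal{B}_0$ static. Hence the change in the gauge field is the transported mass. As in Ref.~\cite{AL}, we define the memory tensor as the time integral of the angular components of $\mathcal{H}$. For $r^{3/2}\leq t\leq T/2$, Theorem~\ref{th:memory} gives
\begin{equation}\label{eq:tensor}
\Delta_{AB}=\int_0^t\mathcal{H}_{tAB}\,\dd s=\Delta\mathcal{B}_{AB}=-\M(\n)\,\epsilon_{AB}+O\!\left(\frac{\ell(r)^2}{r}\right).
\end{equation}
The components $\Delta\mathcal{B}_{rA}$ are $O(\ell(r)^2/r^2)$.

\subsection{Relabelings at infinity}

For a smooth function $f$ on the sphere, consider the map defined at large $r$ by
\begin{equation}
\Phi_f:\quad r^3\mapsto r^3+3f(\n),\qquad\n\mapsto\n.
\end{equation}
Since $\vol=\dd(r^3/3)\wedge\epsilon$, it preserves volume exactly. These maps form an Abelian group, $\Phi_f\circ\Phi_g=\Phi_{f+g}$. They resemble supertranslations, with the enclosed volume in the role of retarded time. The displacement produced by $\Phi_f$ is $f\n/r^2+O(r^{-5})$. Equation~\eqref{eq:memory} therefore says that, at leading order, \emph{the pulse rearranges the distant fluid by $\Phi_\M$}.

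Volume-preserving relabelings are symmetries of an ideal fluid \cite{Salmon,DGNR}. Let us see how these ones act on $\mathcal{B}$. Let $\vb{a}(t,\x)$ be the initial position of the particle found at $(t,\x)$. For particles that start outside the unit ball, mass conservation gives $\mathcal{H}=\vb{a}^*\vol$. Thus $\vb{a}^*(r^3\epsilon/3)$ is a potential for $\mathcal{H}$. Under $\vb{a}\to\Phi_f\circ\vb{a}$ it changes by
\begin{equation}\label{eq:shift}
\mathcal{B}\to\mathcal{B}+\vb{a}^*(f\epsilon).
\end{equation}
The shift is closed for every $f$. It changes the flux of $\mathcal{B}$ through a patch of a large sphere by an amount that stays finite as $r\to\infty$, and it is in this sense that we call it large. Equation~\eqref{eq:tensor} is such a shift with $f=-\M$. The sign reflects the fact that $\vb{a}$ is the inverse of the flow map.

The Hodge decomposition of the memory is explicit:
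\begin{equation}
\M\,\epsilon=\dd\mathcal{C}+\frac{\delta M}{4\pi}\,\epsilon,\qquad\mathcal{C}=\frac{1}{4\pi}\star\dd\oint\log(1-\n\cdot\n')\,\E(\n')\,\dd\Omega'.
\end{equation}
Here $\star$ is the Hodge dual on the sphere, and we used $\mathcal{D}^2\log(1-\n\cdot\n')=4\pi\delta^{(2)}(\n,\n')-1$. The null memory is the gauge transformation with parameter $-\mathcal{C}$. The ordinary memory is a shift by a closed form that is not exact, which is the global symmetry of the two-form theory on $\mathbb{R}^2\times\mathbb{S}^2$. Both belong to the group of the $\Phi_f$.

This is why no exception is needed for the monopole. In Ref.~\cite{AL}, the monopole memory shifts $\mathcal{B}$ by a multiple of $r\epsilon$, which is not closed. For a finite pulse the memory appears one power of $r$ lower, where every two-form on the sphere is closed in spacetime. Gravity in more than four dimensions is similar, in that its memory also appears at Coulombic rather than radiative order \cite{PRS,SW}.

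\subsection{Ward identity}

In temporal gauge, $\vb{J}=\partial_t\vb{m}$ and the momentum conjugate to $\vb{m}$ is $\vb{v}$. The residual gauge transformations are $\vb{m}\to\vb{m}+\bm{\eta}$, with $\bm{\eta}$ static and divergence-free. For compactly supported $\bm{\eta}$, their Noether charge is
\begin{equation}
Q[\bm{\eta}]=\int\bm{\eta}\cdot\vb{v}\,\dd^3x=\int\bm{\eta}\cdot\vb{J}\,\dd^3x-\int\bm{\eta}\cdot(\vb{S}+\vb{K})\,\dd^3x,
\end{equation}
where we used Eq.~\eqref{eq:current}. Its conservation is Kelvin's circulation theorem, and its value is zero for potential flow. The first term is linear in $\mathcal{H}$ and plays the role of the soft charge. The second is the hard charge.

We now push the parameter to infinity. Take $\bm{\eta}$ supported away from the origin, replace it with $\lambda^{-1}\bm{\eta}(\x/\lambda)$ for large $\lambda$, and integrate $Q=0$ up to $t=\lambda^2\leq T/2$. Up to terms of order $\ell(\lambda)^2/\lambda$, we find
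\begin{equation}\label{eq:ward}
\oint g\,\M\,\dd\Omega=\oint g\,\E\,\dd\Omega,\qquad g(\n)=\int_0^\infty\n\cdot\bm{\eta}(r\n)\,\dd r.
\end{equation}
The function $g$ has zero mean, because $\bm{\eta}$ has no flux through any sphere. Every smooth $g$ with zero mean arises in this way. Indeed, for a bump function $b(r)$ with unit integral, the field
\begin{equation}
\bm{\eta}=b\,g\,\n-(r^2b)'\,\nabla(\mathcal{D}^{-2}g)
\end{equation}
is divergence-free and reproduces $g$. The Ward identities \eqref{eq:ward} are therefore equivalent to the anisotropic part of the memory law. The remaining equation, $\oint\M\,\dd\Omega=\delta M$, is mass conservation.

\section{Soft Theorem}\label{sec:soft}

We now derive a classical soft theorem directly from the equations of motion, as was done for gravity in Ref.~\cite{SSS}. Define
\begin{equation}
\tilde f(\omega,\vb{k})=\int_0^T\dd t\int\dd^3x\,e^{i\omega t-i\vb{k}\cdot\x}f(t,\x),
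\end{equation}
with $\vb{k}$ real and $\omega$ in the upper half-plane. Put $\mu=|\omega|+|\vb{k}|$. We assume
\begin{equation}\label{eq:softregion}
\mu\leq\tfrac12,\qquad\operatorname{Im}\omega\geq\gamma_0\mu,\qquad T\geq\mu^{-2},
\end{equation}
for a fixed $\gamma_0>0$, on which constants may now depend. Boundary terms at $t=T$ are then smaller than any power of $\mu$.

Consider first the energy density. We have $e^{-i\vb{k}\cdot\x}=e^{-it\vb{k}\cdot\n}+O(\mu|u|)$ and $\int|u|\,e\,\dd^3x\lesssim A^2\ell(t)$. With Eq.~\eqref{eq:F0},
\begin{equation}
\int e^{-i\vb{k}\cdot\x}\,e\,\dd^3x=\oint\E(\n)\,e^{-it\vb{k}\cdot\n}\,\dd\Omega+O\!\left(\frac{A^2\ell(t)}{\br{t}}+A^2\mu\,\ell(t)\right).
\end{equation}
The same holds with a factor $\n$ inserted in both integrals. By Eqs.~\eqref{eq:NKdecay} and \eqref{eq:eS}, the quantities $\phi_t^2-e$, $\vb{S}-e\n$, $\N$, and $\vb{K}$ all have spatial $L^1$ norm $O(A^2\ell(t)/\br{t})$. Integrating against $e^{i\omega t}$, we obtain
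\begin{equation}\label{eq:transforms}
\widetilde{\phi_t^2}=\oint\frac{i\,\E\,\dd\Omega}{\omega-\vb{k}\cdot\n},\qquad\tilde{\vb{S}}=\oint\frac{i\,\E\,\n\,\dd\Omega}{\omega-\vb{k}\cdot\n},\qquad\tilde\N=0,\qquad\tilde{\vb{K}}=0,
\end{equation}
each up to $O(A^2\log^2\mu)$.

Next we transform $\partial_t\sigma+\nabla\cdot\vb{j}=0$. With hats denoting spatial Fourier transforms of the initial data, Eq.~\eqref{eq:current} gives
\begin{equation}
(\omega^2-|\vb{k}|^2)\,\tilde\phi=\hat\sigma_0-i\omega\beta\,\widetilde{\phi_t^2}+i\omega(\hat\phi_0+\tilde\N)-i\vb{k}\cdot\tilde{\vb{K}}.
\end{equation}
Here $\hat\sigma_0=\delta M-E+O(A\mu)$ and $\hat\phi_0=O(A)$. Finally, $\tilde{\vb{J}}=i\vb{k}\tilde\phi+\tilde{\vb{S}}+\tilde{\vb{K}}$, and $|\omega^2-|\vb{k}|^2|\geq\gamma_0^2\mu^2$. We have thus shown the following.

\begin{theorem}\label{th:soft}
Under the hypotheses of Theorem~\ref{th:memory}, and in the region \eqref{eq:softregion}, the mass current obeys
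\begin{equation}\label{eq:soft}
\tilde{\vb{J}}=\frac{i\vb{k}\,\mathcal{S}(\omega,\vb{k})}{\omega^2-|\vb{k}|^2}+i\oint\frac{\E(\n)\,\n}{\omega-\vb{k}\cdot\n}\,\dd\Omega+O(A+A^2\log^2\mu),
\end{equation}
where
\begin{equation}\label{eq:factor}
\mathcal{S}(\omega,\vb{k})=\delta M-E+\beta\oint\frac{\omega\,\E(\n)}{\omega-\vb{k}\cdot\n}\,\dd\Omega.
\end{equation}
\end{theorem}

The displayed terms are of order $1/\mu$. They depend on the pulse only through $\delta M$ and $\E$. Multiplied by $i/\omega$, which integrates them in time, they are exactly the transform of
\begin{equation}
\Theta(u)\,\frac{\E(\n)\,\n}{r^2}+\nabla\left\{\Theta(u)\left[-\frac{\delta M-E}{4\pi r}+\beta w_*\right]\right\},
\end{equation}
where $\Theta$ is the step function. This follows from $\Box^{-1}[\E\delta(u)/r^2]=\Theta(u)w_*$, which is a consequence of Eq.~\eqref{eq:change}. For $u>0$, we recognize the leading terms of the waveform \eqref{eq:waveform}.

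Two limits of the displayed terms are of interest. The first is the phonon pole, $\omega\to|\vb{k}|$. For $\E=\sum_aE_a\delta^{(2)}(\n,\n_a)$, the direction-dependent part of the residue is proportional to $\beta\sum_aE_a/(1-\hat{\vb{k}}\cdot\n_a)$. This is the outgoing part of the known soft phonon factor \cite{GHS,CDHP}, which governs the memory of Ref.~\cite{JPP}. The prepotential studied there corresponds to $-r\psi$. Equation~\eqref{eq:w} shows that, in a fluid without dispersion, its collinear divergence is cut off by $u/r$, since $(t-\x\cdot\n')/r=1+u/r-\n\cdot\n'$. The prepotential then keeps changing as $\beta\E(\n)\log(r/u)$, and its derivative is the tail \eqref{eq:tail}.

The second limit is $\omega\to i0$ at fixed $\vb{k}$. Now $\beta$ drops out, and the displayed terms become
\begin{equation}
-\frac{i\vb{k}\,(\delta M-E)}{|\vb{k}|^2}-i\oint\frac{\E(\n)\,\n}{\vb{k}\cdot\n-i0}\,\dd\Omega=\int e^{-i\vb{k}\cdot\x}\,\frac{\M(\n)\,\n}{r^2}\,\dd^3x.
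\end{equation}
This is the permanent memory, and it closes the triangle. It cannot be recovered from the phonon pole alone. In a Chaplygin gas the residue at that pole is isotropic, yet the displacement \eqref{eq:dipole} is the same as in any other fluid.

\section{Case Study: A Superfluid}\label{sec:superfluid}

In a superfluid, dispersion spreads a small pulse before it can form a shock. The estimates above no longer apply, but the Ward identity does. Consider the Gross--Pitaevskii equation
\begin{equation}
i\partial_t\Psi+\nabla^2\Psi=(|\Psi|^2-1)\Psi,\qquad\Psi=1+\zeta_1+i\zeta_2.
\end{equation}
In these units the mass density and current are $\rho=|\Psi|^2/2$ and $\vb{J}=\operatorname{Im}(\bar\Psi\nabla\Psi)$, so $\rho_0=1/2$. The dispersion relation is $\varpi(p)=p\sqrt{2+p^2}$, with phase velocity $v_{\rm ph}=\varpi/p$ and group velocity $v_{\rm g}=\varpi'$. We also write $\varpi$ for the operator $\varpi(|\nabla|)$, and we define
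\begin{equation}
z=\zeta_1+iV\zeta_2,\qquad V=\sqrt{-\nabla^2/(2-\nabla^2)}.
\end{equation}

We use Theorem~1.1 of Gustafson, Nakanishi, and Tsai \cite{GNT}. If $\Psi-1\in H^1$ and $\int\br{r}^2(\zeta_1^2+|\nabla\Psi|^2)\,\dd^3x$ is small at $t=0$, then the solution is global. Moreover, $e^{it\varpi}z(t)$ is continuous in the norm $\|\br{r}\,\cdot\,\|_{H^1}$, with a smooth version of the weight, and converges in it to some $z_+$ as $t\to\infty$. The conserved energy is
\begin{equation}
E=\int\left[|\nabla\Psi|^2+2(\delta\rho)^2\right]\dd^3x=\int\dd E,\qquad\dd E=(2+p^2)\,|\hat z_+(\vb{p})|^2\,\frac{\dd^3p}{(2\pi)^3},
\end{equation}
where $\delta\rho=\rho-\rho_0$. They also show that $\Psi\to1$ uniformly. Their Lemma~2.1, with H\"older's inequality in Lorentz spaces, gives $\|e^{-it\varpi}f\|_{L^6}\lesssim t^{-1}\|\br{r}f\|_{L^2}$. Applying this to $e^{it\varpi}z$ and its gradient, we find
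\begin{equation}\label{eq:L6}
\|\zeta_1\|_{L^6}+\|\nabla\zeta_2\|_{L^6}\lesssim1/t.
\end{equation}
We take $\Psi-1$ to be initially smooth and compactly supported. It then has square-integrable derivatives of all orders at each time, which justifies the integrations by parts below.

The counterpart of Eq.~\eqref{eq:current} is the exact identity
\begin{equation}\label{eq:GPcurrent}
\vb{J}=\nabla(\zeta_2-\zeta_1\zeta_2)+\vb{W},\qquad\vb{W}=2\zeta_1\nabla\zeta_2.
\end{equation}
Let $\bm{\eta}$ be any smooth, compactly supported vector field, and define $g$ as in Eq.~\eqref{eq:ward}. Split
\begin{equation}
\bm{\eta}=\bm{\eta}_\perp+\nabla q,\qquad q=\nabla^{-2}\nabla\cdot\bm{\eta}.
\end{equation}
Then $q=O(\br{r}^{-2})$ and $\bm{\eta}_\perp=O(\br{r}^{-3})$. An integration by parts gives $q(0)=-\bar g$, where a bar denotes the mean over the sphere. We test $\int_0^\infty\vb{J}\,\dd t$ against $\lambda^{-1}\bm{\eta}(\x/\lambda)$ and treat the two parts in turn.

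By mass conservation, the gradient part up to time $t$ is $\int q(\x/\lambda)\,[\delta\rho(t)-\delta\rho(0)]\,\dd^3x$. The function $\delta\rho(t)$ is bounded in $L^2$ and tends to zero uniformly, so it tends to zero weakly in $L^2$. Since $q\in L^2$, its contribution disappears as $t\to\infty$. What remains tends to $\bar g\,\delta M$ as $\lambda\to\infty$.

In the divergence-free part, the gradient in Eq.~\eqref{eq:GPcurrent} drops out. With $t=\lambda\tau$, this part equals
\begin{equation}\label{eq:GPtransverse}
\int_0^\infty\dd\tau\int\bm{\eta}_\perp(\x/\lambda)\cdot\vb{W}(\lambda\tau,\x)\,\dd^3x.
\end{equation}
The inner integral is bounded, because $\|\vb{W}\|_{L^1}\lesssim\|z\|_{H^1}^2$. By Eq.~\eqref{eq:L6}, it is also at most $\lambda^2\|\bm{\eta}_\perp\|_{L^{3/2}}\|\vb{W}\|_{L^3}\lesssim\tau^{-2}$. Hence the time integral converges, and we may take $\lambda\to\infty$ at fixed $\tau$.

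To do so, write
\begin{equation}
\vb{W}=\operatorname{Im}(\bar z\,\vb{y})+\operatorname{Im}(z\,\vb{y}),\qquad\vb{y}=\nabla V^{-1}z,
\end{equation}
where $\nabla V^{-1}$ has symbol $i\hat{\vb{p}}\,v_{\rm ph}$. Up to errors that vanish in $L^2$, we may replace $z$ and $\vb{y}$ with $e^{-it\varpi}z_+$ and $e^{-it\varpi}\vb{y}_+$. For any vector $\vb{b}$, and with $\vb{p}=-i\nabla$,
\begin{equation}
e^{it\varpi}e^{i\vb{b}\cdot\x/t}e^{-it\varpi}=e^{i\vb{b}\cdot\x/t}\,e^{it[\varpi(|\vb{p}+\vb{b}/t|)-\varpi(|\vb{p}|)]}\longrightarrow e^{iv_{\rm g}\vb{b}\cdot\hat{\vb{p}}}
\end{equation}
strongly as $t\to\infty$. The Fourier transform of $\bm{\eta}_\perp$ is integrable. By superposition, $e^{it\varpi}\bm{\eta}_\perp(\tau\x/t)e^{-it\varpi}$ therefore tends strongly to $\bm{\eta}_\perp(\tau v_{\rm g}\hat{\vb{p}})$. The term $\operatorname{Im}(z\,\vb{y})$ contains an additional factor $e^{2it\varpi}$, which tends weakly to zero, so it does not contribute. The other term gives $\int\hat{\vb{p}}\cdot\bm{\eta}_\perp(\tau v_{\rm g}\hat{\vb{p}})\,\dd E/v_{\rm ph}$. Finally,
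\begin{equation}
\int_0^\infty\hat{\vb{p}}\cdot\bm{\eta}_\perp(\tau v_{\rm g}\hat{\vb{p}})\,\dd\tau=\frac{g(\hat{\vb{p}})+q(0)}{v_{\rm g}}=\frac{g(\hat{\vb{p}})-\bar g}{v_{\rm g}}.
\end{equation}
Adding the two parts, we obtain the following.

\begin{theorem}\label{th:GP}
Let $\Psi-1$ be initially smooth, compactly supported, and small in the above sense. Then $\vb{m}_\infty=\int_0^\infty\vb{J}\,\dd t$ exists as a distribution. As $\lambda\to\infty$, in the sense of distributions,
\begin{equation}
\lambda^2\,\vb{m}_\infty(\lambda\x)\longrightarrow\left[\frac{\delta M}{4\pi}+\mathcal{P}(\n)-\bar{\mathcal{P}}\right]\frac{\n}{r^2},\qquad\mathcal{P}(\n)=\int_0^\infty\frac{(2+p^2)\,|\hat z_+(p\n)|^2}{v_{\rm ph}v_{\rm g}}\,\frac{p^2\,\dd p}{(2\pi)^3}.
\end{equation}
\end{theorem}

Dispersion thus changes Eq.~\eqref{eq:main} only by replacing $c^2$ with $v_{\rm ph}v_{\rm g}$ for each outgoing mode. In other words, each phonon contributes its momentum divided by its group velocity. No collinear regulator is needed.

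\section{Discussion}\label{sec:discussion}

We have obtained an infrared triangle for the nonlinear equations of barotropic potential flow. The memory is the displacement \eqref{eq:main}, the symmetry is the group of relabelings $r^3\mapsto r^3+3f(\n)$, and the soft theorem is Eq.~\eqref{eq:soft}. Two consequences stand out:
\begin{enumerate}
\item Acoustic memory does not need a persistent source. Any finite pulse with an anisotropic distribution of energy produces it, even if it adds no mass to the fluid.
\item The effect is universal. The final positions of distant tracers determine $\E(\n)-E/4\pi$ once $\rho_0c^2$ is known. The way they approach these positions determines $\beta$.
\end{enumerate}

The first point is what makes the effect an analog of Christodoulou's. There is also a difference. Gravitational memory is a nonlocal function of the energy flux on the sphere, whereas the acoustic displacement is local apart from the mean $E/4\pi$. The reason is that a single constraint, the conservation of mass, has to be restored after the Stokes drift. A monopole return flow is enough for that.

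Let us state the limits of what has been proved. For large amplitudes, the falloff \eqref{eq:falloff} is an assumption. For small amplitudes and $\beta\neq0$, ``permanent'' means lasting for a time of order $e^{\kappa/\varepsilon}$, and we make no claim after shocks form. The superfluid result holds for all times, but it concerns the transported mass averaged over large scales rather than individual trajectories. We have treated an initial value problem, with no waves coming in from infinity. Finally, the symmetry of Sec.~\ref{sec:symmetries} accounts for the zero-frequency limit of the soft theorem. We have not identified a symmetry for the residue at the phonon pole, which is the question raised in Ref.~\cite{JPP}.

Viscosity and vorticity are natural next steps. Absorption transfers the pseudomomentum of a pulse to a vortical flow, which should eventually add its own displacement to Eq.~\eqref{eq:main}. An experiment in an ordinary fluid would have to be completed before this streaming becomes important. In a superfluid, it would be interesting to know whether rotons and vortex rings also contribute their momentum divided by their velocity, as the form of Theorem~\ref{th:GP} suggests.

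\appendix
\section{Estimates for the Wave Equation}\label{app:wave}

The methods in this appendix are standard. Further details can be found in Chap.~6 of Ref.~\cite{Hormander} and Chap.~II of Ref.~\cite{Sogge}.

\subsection{Retarded potentials}

We prove Eq.~\eqref{eq:retarded}, starting with $j=0$. The retarded kernel has a definite sign, so we may replace $G$ with its spherically symmetric upper bound. In the null coordinates $u'=s-r'$ and $v'=s+r'$, the solution formula for radial sources gives
\begin{equation}
r\,|\Box^{-1}G|\lesssim\int_u^{t+r}\frac{\dd v'}{v'^{\,p-1}}\int_{-1}^u\frac{\dd u'}{\br{u'}}\lesssim\ell(t)\int_u^{t+r}\frac{\dd v'}{v'^{\,p-1}}.
\end{equation}
We used that $r'\lesssim v'\lesssim\br{s}$ on the support when $v'\geq2$. For $p=3$, the last integral is $2r/u(t+r)$. For $p=2$, it is $\log[(t+r)/u]\lesssim r\,\ell(t)/t$. This proves the case $j=0$.

For $j>0$, recall that $[\Box,Z]$ is either $0$ or $2\Box$. Hence $Z^\alpha\Box^{-1}G$ solves a wave equation whose source is a combination of the $Z^{\alpha'}G$ with $|\alpha'|\leq|\alpha|$. Its initial data lie in the unit ball and do not contribute for $u>1$. The case $j=0$ therefore bounds $Z^\alpha\Box^{-1}G$, and Eq.~\eqref{eq:gain} supplies the factor $u^{-j}$.

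\subsection{Small pulses}

We recall why Eq.~\eqref{eq:lifespan} holds. Eliminating $\rho$ from Eq.~\eqref{eq:euler} gives the quasilinear wave equation
\begin{equation}
\phi_{tt}+2\nabla\phi\cdot\nabla\phi_t+\partial_i\phi\,\partial_j\phi\,\partial_i\partial_j\phi=P'(\rho)\,\nabla^2\phi,
\end{equation}
where $\rho$ is a function of $\partial\phi$. We may assume $N\geq8$. Put $\mathsf{E}(t)=\sum_{|\alpha|\leq N+4}\|\partial Z^\alpha\phi\|_{L^2}$. As long as Eq.~\eqref{eq:falloff} holds with small $A$, the solution can be continued, and the energy inequality gives
\begin{equation}
\mathsf{E}(t)\lesssim\varepsilon\br{t}^{CA}
\end{equation}
for a constant $C$. Let $\phi_{\rm lin}$ be the free wave with the same data. It obeys $\br{t}|Z^\alpha\phi_{\rm lin}|\leq C_0\varepsilon$. H\"ormander's $L^1$--$L^\infty$ estimate gives, for $|\alpha|\leq N$,
\begin{equation}\label{eq:hormander}
\br{t}\,|Z^\alpha(\phi-\phi_{\rm lin})|\lesssim\varepsilon^2+\int_0^t\sum_{|\alpha'|\leq N+2}\|Z^{\alpha'}\Box\phi\|_{L^1}\,\frac{\dd s}{\br{s}}.
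\end{equation}
Since $\Box\phi$ is at least quadratic in the derivatives of $\phi$, the $L^1$ norms are $O(\mathsf{E}^2)$. The right-hand side is thus $O(\varepsilon^2\ell(t)\br{t}^{2CA})$. Choose $A=4C_0\varepsilon$. For $t\leq e^{\kappa/\varepsilon}$ and small $\kappa$, the right-hand side is $O(\varepsilon^2\ell(t))$, and the difference on the left is at most $C_0\varepsilon$. Equation~\eqref{eq:falloff} then holds with $A/2$ in place of $A$. By continuity, it holds on the whole interval.

If $\beta=0$, then $\Box\phi=-\partial_t\N-\nabla\cdot\vb{K}$, whose quadratic part is a null form. Use Eqs.~\eqref{eq:falloff} and \eqref{eq:gain} on the factor with fewer derivatives, and the Hardy inequality $\|f/\br{u}\|_{L^2}\lesssim\|\partial f\|_{L^2}$ on the other. The $L^1$ norms in Eq.~\eqref{eq:hormander} are then $O(A\br{s}^{-1/2}\mathsf{E}+A\br{s}^{-1}\mathsf{E}^2)$. The integral is $O(\varepsilon^2)$ uniformly in $t$, and the same argument gives $T=\infty$.

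\end{document}
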